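# A short proof of the Hölder continuous subsolution theorem for the complex Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** N. C. Nguyen proved that the Dirichlet problem for the complex Monge–Ampère equation on a strictly pseudoconvex domain has a Hölder continuous solution whenever it has a Hölder continuous subsolution, possibly of infinite mass. We give a short proof that uses only basic Bedford–Taylor theory. It needs no volume–capacity inequality, no stability theorem and no iteration over sublevel sets. One integration by parts and one comparison with an explicit logarithm bound the mean of $u*\chi_\delta-u$ on each ball of radius $\delta$, and a geometric series finishes the estimate. The Hölder exponent we obtain is of order $1/n$, rather than exponentially small in the dimension $n$.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded strictly pseudoconvex domain. Thus $\Omega=\{\rho<0\}$, where $\rho$ is $C^2$ and strictly plurisubharmonic (psh) near $\overline\Omega$, and $d\rho\neq0$ on $\partial\Omega$. Given a positive Borel measure $\mu$ on $\Omega$ and $\psi\in C(\partial\Omega)$, consider the problem
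$$
u\in PSH(\Omega)\cap C(\overline\Omega),\qquad (dd^cu)^n=\mu\ \text{ in }\Omega,\qquad u=\psi\ \text{ on }\partial\Omega. \tag{D}
$$

**Theorem.** *Suppose that $\mu\le(dd^c\varphi)^n$ for some $\varphi\in PSH(\Omega)\cap C^{0,\alpha}(\overline\Omega)$, where $0<\alpha\le1$. The mass of $\mu$ may be infinite.*

**(A)** *For every $\psi\in C(\partial\Omega)$, problem (D) has a solution. It is the only bounded psh solution with boundary limits $\psi$.*

**(B)** *If $\psi$ is Hölder continuous, so is the solution. More precisely, choose $0<b\le\min(\alpha,\frac12)$ such that $\psi$ and $\varphi|_{\partial\Omega}$ belong to $C^{0,2b}(\partial\Omega)$. Then*
$$
u\in C^{0,\gamma}(\overline\Omega),\qquad \gamma=\frac{\alpha b}{3n+3}.
$$

Apart from the value of $\gamma$, these are Theorems A and B of Nguyen [N2], where $\varphi$ is normalized to vanish on $\partial\Omega$. They answer a question of Zeriahi [DGZ, Question 17].

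### Previous work

Bedford and Taylor [BT1] solved (D) for continuous densities. Kołodziej [K1] showed that a bounded subsolution yields a bounded solution. Hölder continuity for $L^p$ densities was studied by Guedj, Kołodziej and Zeriahi [GKZ]. The analogue of (B) on compact Kähler manifolds is due to Demailly, Dinew, Guedj, Hiep, Kołodziej and Zeriahi [DD+]. Nguyen first treated finite mass and zero boundary data [N1], and then the general case [N2].

Write $u_\delta$ for a regularization of $u$ at scale $\delta$. The proof in [N2] has four parts.

1. A volume–capacity inequality for $\mu$ is derived from an induction on mixed Monge–Ampère measures and the exponential integrability of psh functions.
2. Kołodziej's iteration on capacities of sublevel sets [K2] gives a continuous solution and an $L^\infty$–$L^1(\mu)$ stability estimate.
3. A second induction compares the norms of $L^1(\mu)$ and $L^1(dV)$ on differences of psh functions.
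4. These are combined with an $L^1(dV)$ bound for $u_\delta-u$, a gluing construction, and a lemma of [GKZ] that passes from means to suprema.

Benali and Zeriahi [BZ], Charabati and Zeriahi [CZ], and Kołodziej and Nguyen [KN] extended the theorem to complex Hessian equations, the first two for finite mass. These works give more direct proofs of a volume–capacity inequality, but keep the scheme above. For $L^p$ densities there is a proof without capacities [WWZ], which still iterates over sublevel sets.

### What is new

Our proof uses none of parts 1–4. The key observation is that one need not estimate the *supremum* of $u_\delta-u$. It suffices to estimate its *mean on balls of radius $\delta$*. Up to a factor $C|\log\delta|^n$, normalized Lebesgue measure on such a ball is dominated by $(dd^cg)^n$ for an explicit psh function $0\le g\le1$. So a single use of the comparison principle controls this mean, and the logarithmic loss is harmless.

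The resulting a priori estimate, Proposition 2, holds on any bounded open set. It also gives existence by compactness, so Kołodziej's existence theorems are not needed either. Part (A) and the $L^p$ property [N2, Corollary C] then follow in a few lines.

The exponent improves as well. Suppose $\varphi|_{\partial\Omega}=0$ and $\psi\in C^{0,2\alpha}$ with $\alpha\le\frac12$. The proof in [N2] gives an exponent at most $\alpha(\alpha/3)^n/(2n+1)$, while ours is $\alpha^2/(3n+3)$. We do not claim that this is optimal.

Several ingredients are borrowed, although we prove them here.

- Moving a translation from $u$ onto $\varphi$, as in Lemma 1, is to my knowledge an idea from [DD+, §4].
- Inequality (4) is the basic comparison inequality of Kołodziej's method, used for just one test function.
- The boundary layer of width $\varepsilon\gg\delta$ comes from [N2].
- The dyadic summation is a classical Campanato-type argument, and the boundary barriers are of the kind used in [BT1].

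### Standard tools and notation

For locally bounded psh functions, the products $dd^cv_1\wedge\dots\wedge dd^cv_k$ are closed positive currents. They are symmetric, additive in each factor, and weakly continuous under locally uniform convergence. We use the following further facts from [BT1, BT2].

**Chern–Levine–Nirenberg (CLN) inequality.** If $D$ is open and $E\Subset D$, then
$$\int_E dd^cv_1\wedge\dots\wedge dd^cv_n\le C(E,D)\prod_j\sup_D|v_j|.$$

**Integration by parts.** Let $F,G$ be differences of bounded psh functions, with $F$ compactly supported. Let $T$ be a sum of products as above with $n-1$ factors. Then $\int F\,dd^cG\wedge T=\int G\,dd^cF\wedge T$.

**Comparison principle** [BT2, §4]. Let $u,v$ be bounded psh functions on a bounded open set $D$, with $\liminf_{z\to\partial D}(u-v)\ge0$. Then
$$\int_{\{u<v\}}(dd^cv)^n\le\int_{\{u<v\}}(dd^cu)^n.$$
If moreover $(dd^cu)^n\le(dd^cv)^n$, then $v\le u$.

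**Continuous densities** [BT1, Theorem D]. Problem (D) is solvable if $\mu$ has a density in $C(\overline\Omega)$.

For an open set $D$, put $D_\delta=\{z\in D:\operatorname{dist}(z,\partial D)>\delta\}$. Let $V$ be Lebesgue measure and $B_r=B(0,r)$. Fix a smooth radial probability density $\chi$ supported in $B_1$, and set
$$\chi_\delta(z)=\delta^{-2n}\chi(z/\delta),\qquad u_\delta=u*\chi_\delta.$$
If $u$ is psh on $D$, then $u_\delta$ is psh on $D_\delta$ and decreases to $u$ as $\delta\downarrow0$. After a dilation, we may assume that the domain under consideration has diameter at most $1$.

## 2. An integral estimate

**Lemma 1.** *Let $u,\varphi$ be psh on an open set $D$ of diameter at most $1$. Suppose that $|u|\le M$ and $|\varphi(x)-\varphi(y)|\le H|x-y|^\alpha$ on $D$. Then*
$$
\int_{D_{5\varepsilon}}(u_\delta-u)\,(dd^c\varphi)^n\le C_nMH^n\,\varepsilon^{-2n}\delta^\alpha\qquad(0<\delta\le\varepsilon\le1).
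$$

*Proof.* First consider psh functions $u,\varphi$ on $B_5$, with $0\le u\le1$, $H=1$ and $\varphi(0)=0$. Put $\nu=(dd^c\varphi)^n$. We claim that
$$
\int_{B_1}(u_\delta-u)\,d\nu\le C_n\delta^\alpha\qquad(0<\delta\le1). \tag{1}
$$

Let $q=|z|^2-4$, $U=\max(u,q)$ and $F=U-q$. Then $U=u$ on $B_2$, and $F=0$ for $|z|\ge\sqrt5$. We extend $F$ by zero. Since $U_\delta\ge U$ and $q_\delta-q\le\delta^2$,
$$
\int_{B_1}(u_\delta-u)\,d\nu\le\int_{B_4}(U_\delta-U)\,d\nu\le\int(F_\delta-F)\,d\nu+\delta^2\nu(B_4). \tag{2}
$$
By CLN, $\nu(B_4)\le C_n$.

For $|h|\le\delta$, define on $B_4$
$$\varphi^h(z)=\varphi(z+h),\qquad T=\sum_{k=0}^{n-1}(dd^c\varphi^h)^k\wedge(dd^c\varphi)^{n-1-k}.$$
A change of variables and an integration by parts give
$$
\begin{aligned}
\int\big(F(z-h)-F(z)\big)\,d\nu(z)
&=\int F\,\big[(dd^c\varphi^h)^n-(dd^c\varphi)^n\big]\\
&=\int(\varphi^h-\varphi)\,dd^cF\wedge T\\
&\le\delta^\alpha\int_{B_3}(dd^cU+dd^cq)\wedge T\ \le\ C_n\delta^\alpha.
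\end{aligned}
$$
The last step is CLN on $B_4$. Averaging in $h$ against $\chi_\delta$ and using (2) proves (1).

In the general case, let $x\in D_{5\varepsilon}$. Apply (1), at scale $\delta/\varepsilon$, to
$$\frac{u(x+\varepsilon z)+M}{2M}\qquad\text{and}\qquad\frac{\varphi(x+\varepsilon z)-\varphi(x)}{H\varepsilon^\alpha}.$$
This gives
$$
\int_{B(x,\varepsilon)}(u_\delta-u)(dd^c\varphi)^n\le C_nM(H\varepsilon^\alpha)^n(\delta/\varepsilon)^\alpha\le C_nMH^n\delta^\alpha.
$$
The integrand is nonnegative, and $D_{5\varepsilon}$ is covered by at most $C_n\varepsilon^{-2n}$ such balls. ∎

## 3. The a priori estimate

**Proposition 2.** *Let $\Omega\subset\mathbb C^n$ be any open set of diameter at most $1$. Let $\alpha,b\in(0,1]$ and $K\ge1$. Suppose that $u:\overline\Omega\to\mathbb R$ is psh in $\Omega$ and satisfies*
$$
|u(z)-u(\xi)|\le K|z-\xi|^b\qquad(z\in\overline\Omega,\ \xi\in\partial\Omega), \tag{i}
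$$
$$
\int_{\Omega_{5\varepsilon}}(u_\delta-u)(dd^cu)^n\le K\varepsilon^{-2n}\delta^\alpha\qquad(0<\delta\le\varepsilon\le1). \tag{ii}
$$
*Then $|u(x)-u(y)|\le C|x-y|^\gamma$ on $\overline\Omega$, where $\gamma=\alpha b/(3n+3)$ and $C$ depends only on $n,\alpha,b,K$.*

*Proof.* **Step 1: means on small balls.** We show that
$$
\delta^{-2n}\int_{B(x,\delta)}(u_\delta-u)\,dV\le C\delta^\gamma\qquad(x\in\Omega_{2\delta}). \tag{3}
$$
Fix $0<\delta<1$ and $x\in\Omega_{2\delta}$. Set
$$
w=u_\delta-u\ \text{ on }\Omega_\delta,\qquad \varepsilon=\delta^{\alpha/(3n+3)},\qquad t=11K\varepsilon^b=11K\delta^\gamma.
$$
Then $\delta\le\varepsilon\le\min(1,t)$, and (i) gives $0\le w\le2K$. At a point of $\Omega_\delta\setminus\Omega_{5\varepsilon}$, applying (i) with a nearest boundary point gives $w\le K(6\varepsilon)^b+K(5\varepsilon)^b\le t$. Hence
$$\{w>t\}\subset\Omega_{5\varepsilon}\Subset\Omega_\delta.$$

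Consider the psh function
$$
g(z)=\frac1L\log\Big(1+\frac{|z-x|^2}{\delta^2}\Big),\qquad L=\log(1+\delta^{-2}).
$$
We have $0\le g\le1$ on $\Omega$. Since $\log(1+|z|^2)$ is smooth and strictly psh, scaling gives
$$(dd^cg)^n\ge c_nL^{-n}\delta^{-2n}\,dV\quad\text{on }B(x,\delta),\qquad c_n>0.$$

The function $v=u_\delta-2t+tg$ is psh on $\Omega_\delta$, and
$$\{w>2t\}\subset\{u<v\}\subset\{w>t\}.$$
The comparison principle on $\Omega_\delta$, followed by Chebyshev's inequality and (ii), yields
$$
t^n\int_{\{w>2t\}}(dd^cg)^n\le\int_{\{u<v\}}(dd^cv)^n\le\int_{\{w>t\}}(dd^cu)^n\le\frac{K\varepsilon^{-2n}\delta^\alpha}{t}=\frac{K\varepsilon^{n+3}}{t}. \tag{4}
$$
Now $\varepsilon\le t$, and $L^n\varepsilon$ is bounded for $0<\delta<1$. Therefore
$$
\delta^{-2n}\,V\big(B(x,\delta)\cap\{w>2t\}\big)\le CL^n\varepsilon^2\le Ct.
$$
On this part of the ball we have $w\le2K$, and on the rest we have $w\le2t$. This proves (3).

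**Step 2: summation over scales.** Let $S_\delta=u*\chi_\delta*\chi_\delta$, a smooth function on $\Omega_{2\delta}$. Then
$$
S_\delta-S_{\delta/2}=(u_\delta-u_{\delta/2})*(\chi_\delta+\chi_{\delta/2}),\qquad 0\le u_\delta-u_{\delta/2}\le u_\delta-u.
$$
The kernel $\chi_\delta+\chi_{\delta/2}$ is supported in $B_\delta$. It is $O(\delta^{-2n})$, and its gradient is $O(\delta^{-2n-1})$. So (3) gives
$$
|S_\delta-S_{\delta/2}|+\delta\,|\nabla(S_\delta-S_{\delta/2})|\le C\delta^\gamma\quad\text{on }\Omega_{2\delta}. \tag{5}
$$
We claim that
$$
|S_\delta-u|\le C\delta^\gamma\quad\text{and}\quad|\nabla S_\delta|\le C\delta^{\gamma-1}\qquad\text{on }\Omega_{2\delta}. \tag{6}
$$

Since $u$ is psh, $S_\delta\to u$ pointwise as $\delta\to0$. Summing (5) over the scales $\delta,\delta/2,\delta/4,\dots$ gives the first bound.

For the second, let $x\in\Omega_{2\delta}$ and let $\xi$ be a nearest boundary point. Choose $r=2^k\delta$, with $k\ge0$ an integer, such that $2r<|x-\xi|\le4r$. By (i), $|u-u(\xi)|\le K(6r)^b$ on $B(x,2r)$. Hence $|\nabla S_r(x)|\le Cr^{b-1}\le Cr^{\gamma-1}$. Adding (5) at the scales $2^j\delta$, $1\le j\le k$, gives
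$$|\nabla S_\delta(x)|\le C\sum_{j\ge0}(2^j\delta)^{\gamma-1}\le C\delta^{\gamma-1}.$$

Finally, let $x,y\in\overline\Omega$ and $\delta=|x-y|>0$. If $x\in\Omega_{3\delta}$, the segment $[x,y]$ lies in $\Omega_{2\delta}$, and (6) gives $|u(x)-u(y)|\le C\delta^\gamma$. Otherwise $x$ is within $3\delta$ of a boundary point, and (i) gives $|u(x)-u(y)|\le7K\delta^b\le7K\delta^\gamma$. ∎

## 4. Proof of the theorem

Let $\Omega$ again be strictly pseudoconvex, of diameter at most $1$. Multiply $\rho$ by a constant so that $\rho-|z|^2$ is psh in $\Omega$. For $0<b\le\frac12$ and $\xi\in\partial\Omega$, define the barrier
$$P_\xi(z)=\big(|z-\xi|^2-\rho(z)\big)^b.$$
The function $\rho-|z-\xi|^2$ is negative and psh in $\Omega$, and $s\mapsto-(-s)^b$ is convex and increasing for $s<0$. Also, $\rho$ is Lipschitz and $\rho(\xi)=0$. Hence
$$
-P_\xi\in PSH(\Omega),\qquad |z-\xi|^{2b}\le P_\xi(z)\le C|z-\xi|^b\quad\text{on }\overline\Omega, \tag{7}
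$$
with $C$ independent of $\xi$.

We first solve (D) for compactly supported measures. Allowing an $L^p$ density costs nothing and will give the corollary below.

**Lemma 3.** *Let $\varphi\in PSH(\Omega)\cap C^{0,\alpha}(\overline\Omega)$ and $\nu=(dd^c\varphi)^n$. Let $\mu=f\nu$, where $0\le f\in L^p(\nu)$ has compact support in $\Omega$ and $1<p<\infty$. If $\psi\in C^{0,2b}(\partial\Omega)$, then (D) has a Hölder continuous solution.*

*Proof.* The measure $\mu$ is finite. Fix a small $r>0$ with $\operatorname{supp}\mu\subset\Omega_{6r}$. For integers $k>1/r$, the measure $\mu^k=\mu*\chi_{1/k}$ has a smooth density supported in $\Omega_{5r}$. Let $u^k$ be the Bedford–Taylor solution of (D) for $\mu^k$ and $\psi$. Normalize it by
$$M_k=\max(1,\sup|u^k|),\qquad v^k=u^k/M_k.$$
We check that $v=v^k$ satisfies the hypotheses of Proposition 2, with constants independent of $k$.

*Condition (i).* We have $|v|\le1$, and $v=\psi/M_k$ on $\partial\Omega$. By (7), there is therefore a constant $A$, independent of $k$ and $\xi$, such that
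$$-AP_\xi\le v-v(\xi)\le AP_\xi\quad\text{on }\partial\Omega\cup\overline{\Omega_{5r}}.$$
The upper bound extends to $\Omega$ by the maximum principle for $v-AP_\xi$. The lower bound extends by the comparison principle on $\Omega\setminus\overline{\Omega_{5r}}$, where $(dd^cv)^n=0$. Now (7) gives (i).

*Condition (ii).* Let $p'=p/(p-1)$ and $\tilde v=v*\chi_{1/k}$. For $\delta\le r$ we have $0\le\tilde v_\delta-\tilde v\le2$ on $\Omega_{6r}$. Fubini's theorem and Hölder's inequality give
$$
\int_{\Omega_\delta}(v_\delta-v)\,d\mu^k=\int(\tilde v_\delta-\tilde v)f\,d\nu\le2\|f\|_{L^p(\nu)}\Big(\int_{\Omega_{6r}}(\tilde v_\delta-\tilde v)\,d\nu\Big)^{1/p'}\le C\delta^{\alpha/p'}.
$$
The last step is Lemma 1 for $\tilde v$, with $D=\Omega_r$ and $\varepsilon=r$. For $\delta>r$ the left side is at most $2\mu(\Omega)$, so the final bound still holds. Since $(dd^cv)^n\le\mu^k$, we obtain (ii) with exponent $\alpha/p'$.

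By Proposition 2, the $v^k$ are uniformly Hölder continuous. Along a subsequence, $v^k$ converges uniformly to a Hölder continuous psh function $v^\infty$, and $1/M_k\to\lambda\in[0,1]$. Then
$$(dd^cv^\infty)^n=\lambda^n\mu,\qquad v^\infty|_{\partial\Omega}=\lambda\psi.$$
If $\lambda=0$, the comparison principle forces $v^\infty=0$. But in that case $\sup|v^k|=1$ for large $k$ in the subsequence, a contradiction. So $\lambda>0$, and $v^\infty/\lambda$ solves (D). ∎

**Proof of (B).** The measure $\mathbf 1_{\Omega_{1/j}}\mu$ has a bounded, compactly supported density with respect to $(dd^c\varphi)^n$. By Lemma 3, problem (D) has a solution $u^j$ for this measure and the boundary data $\psi$.

Let $A$ be the sum of the $2b$-Hölder constants of $\psi$ and $\varphi|_{\partial\Omega}$. For every $\xi\in\partial\Omega$,
$$
\varphi-\varphi(\xi)-AP_\xi\ \le\ u^j-\psi(\xi)\ \le\ AP_\xi\qquad\text{on }\overline\Omega. \tag{8}
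$$
Indeed, both inequalities hold on $\partial\Omega$ by (7). The right one extends to $\Omega$ by the maximum principle. The left one extends by the comparison principle, because
$$(dd^c(\varphi-AP_\xi))^n\ge(dd^c\varphi)^n\ge(dd^cu^j)^n.$$

Since $b\le\alpha$, (7) and (8) give (i) uniformly in $j$. In particular, the $u^j$ are uniformly bounded. Lemma 1 then gives (ii) uniformly in $j$, because $(u^j)_\delta-u^j\ge0$ and $(dd^cu^j)^n\le(dd^c\varphi)^n$.

By Proposition 2, the sequence $(u^j)$ is bounded in $C^{0,\gamma}(\overline\Omega)$, where $\gamma=\alpha b/(3n+3)$. A subsequence converges uniformly. Its limit belongs to $C^{0,\gamma}(\overline\Omega)$ and solves (D). ∎

**Proof of (A).** Choose Lipschitz functions $\psi^j$ converging uniformly to $\psi$ on $\partial\Omega$. Part (B), with $b=\alpha/2$, gives solutions $u^j$ for $\mu$ and $\psi^j$. By the comparison principle,
$$\sup_{\overline\Omega}|u^j-u^k|\le\sup_{\partial\Omega}|\psi^j-\psi^k|.$$
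So $u^j$ converges uniformly to a solution of (D). Uniqueness among bounded solutions also follows from the comparison principle. ∎

**Remark.** Lemma 1 and Proposition 2 do not assume that $u$ is continuous in the interior. A reader willing to quote the bounded subsolution theorem [K1] can therefore skip Lemma 3 in the proof of (B). The bounded solution satisfies (8), and Lemma 1 and Proposition 2 apply to it directly.

We also recover the remaining result of [N2].

**Corollary** ([N2, Corollary C]). *Let $\varphi$ be psh and Hölder continuous near $\overline\Omega$, and let $\mu\le(dd^c\varphi)^n$ on $\Omega$. Let $0\le f\in L^p(\Omega,\mu)$ with $p>1$. Then $f\mu=(dd^c\tilde\varphi)^n$ for a psh function $\tilde\varphi$ that is Hölder continuous on $\overline\Omega$ and vanishes on $\partial\Omega$.*

*Proof.* Since $\mu$ is finite, we may assume $p<\infty$. Choose a strictly pseudoconvex domain $\Omega'\Supset\Omega$ such that $\varphi$ is psh and Hölder continuous near $\overline{\Omega'}$. Put $\nu=(dd^c\varphi)^n$, and write $\mu=\theta\nu$ on $\Omega$ with $0\le\theta\le1$.

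The function $\mathbf 1_\Omega f\theta$ belongs to $L^p(\nu)$ and has compact support in $\Omega'$. Lemma 3 on $\Omega'$ gives a Hölder continuous psh function $v$ with $(dd^cv)^n=f\mu$ in $\Omega$. Now apply (B) to $f\mu$, with subsolution $v$ and $\psi=0$. ∎
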